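# GLOBAL SPLITTINGS AND HARISH-CHANDRA PAIRS FOR DERIVED AFFINE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of derived affine algebraic groups over an arbitrary field.

First, every such group is an exact product of its classical truncation and a *subgroup* with trivial truncation. In positive characteristic we deduce that a derived group with bounded function ring is quasi-smooth.

Second, derived groups with a chosen splitting are equivalent to *derived Harish-Chandra pairs*. Such a pair consists of an algebraic group and a flat formal groupoid, over a complete local ring, with that group as isotropy at the closed point. For quasi-smooth groups these are objects of classical algebraic geometry.

We then show that derived groups need not be linear, and need not come from simplicial or differential graded Hopf algebras. In characteristic $p$, an algebraic group has a non-linear derived enhancement exactly when it contains $\mathbb G_a$ geometrically. We also extend the Friedlander–Suslin theorem to finite derived groups.

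*2020 MSC:* 14A30, 14L15, 14M30, 16T05.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Splittings. 4. Derived groups and Harish-Chandra pairs.

## 1 Introduction

Supergroups and derived groups are both infinitesimal enlargements of ordinary algebraic groups. In the first case the extra functions are odd, and in the second they are higher homotopy classes. The two theories are linked, since the homotopy ring of a derived affine group is a commutative Hopf superalgebra.

Three facts organize the theory of affine supergroups. Over a field of characteristic different from 2, a supergroup is the product, as a superscheme, of its even subgroup and an odd affine space (Masuoka [Ma]). Over any ring, and under finiteness conditions, the supergroups that split in this way are equivalent to super Harish-Chandra pairs (Gavarini [Ga], Masuoka and Shibata [MS], extending Kostant and Koszul). Finally, such a supergroup is linear whenever its even subgroup is [Ga, §4.4].

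It is natural to ask the same three questions for derived groups. These arise as derived kernels and stabilizers, and as Tannaka duals [Sp, Iw]. Their infinitesimal theory is well understood. It is governed by differential graded Lie algebras in characteristic zero [Lu2, Pr1], where formal groups and thickenings can also be treated over a base [GR]. In characteristic $p$ it is governed by partition Lie algebras [BM]. I know of no global structure theorem valid in positive characteristic.

This paper answers the three questions. Let $G$ be a derived affine algebraic group over any field, with classical truncation $H$.

1. **Splitting** (Theorem 3.2.2). There is a derived group $K\to G$ with trivial truncation such that multiplication $H\times K\to G$ is an equivalence. This is stronger than the statement for supergroups, where a non-zero odd bracket prevents the odd factor from being a subgroup.

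2. **Classification** (Theorem 4.2.2). The pairs $(G,K)$ form an $\infty$-category equivalent to that of derived Harish-Chandra pairs.

3. **Linearity** (Theorem 4.3.3 and Example 4.3.4). The group $G$ can fail to be linear, in every characteristic. In characteristic $p$, all derived groups with truncation $H$ are linear if and only if $H_{\bar k}$ contains no copy of $\mathbb G_a$. In particular, derived groups cannot in general be rigidified to Hopf algebras, such as the strict objects studied in [LP].

Positive characteristic also imposes a rigidity that is absent in characteristic zero. *If $\pi_n\mathcal O(G)=0$ for large $n$, then $G$ is quasi-smooth* (Theorem 3.4.1). All bounded derived groups in characteristic $p$ are therefore described by classical formal groupoids. Together with the finiteness theorems of van der Kallen [vdK] and Lau [La], this shows that *finite derived groups in characteristic $p$ have noetherian cohomology* (Theorem 4.3.6). The classical and super cases are due to Friedlander and Suslin [FS] and to Drupieski [Dr].

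The closest antecedent of Theorem 3.4.1 is Turner's work [Tu] on simplicial algebras in characteristic $p$ with finite homotopy *and* finite André–Quillen homology. Here a group law replaces the second assumption. The idea of playing divided powers against polynomial classes belongs to that tradition. Proposition 3.3.1 is a form of the Koszul duality of [Lu1, BM], proved directly in the version we need. The dividing line given by $\mathbb G_a$ also occurs in work of Hall, Neeman and Rydh on compact generation [HNR].

The main step is to use the homotopy supergroup to show that $G$ acts on the *classical* scheme $H$, extending left translation. The complement $K$ is a stabilizer for this action.

Section 2 fixes notation and proves a vanishing lemma. Section 3 treats splittings. Section 4 proves the equivalence with pairs and gives the applications.

## 2 Preliminaries

Throughout, $k$ is a field. An *algebra* is an animated (simplicial commutative) $k$-algebra, and ordinary algebras are called *discrete*. Tensor products and limits are derived, and the grading is homological. General references are [TV, Lu1, Lu2].

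### 2.1 Derived groups

**2.1.1. Prestacks.** A *prestack* is a functor from algebras to spaces. Quotients and classifying objects are formed objectwise, without sheafification. We write $\mathrm{pt}=\operatorname{Spec}k$. For a pointed prestack $X$, we write $\Omega X=\mathrm{pt}\times_X\mathrm{pt}$ for its loop group.

**Definition 2.1.2.** A *derived group* is a group object $G=\operatorname{Spec}A$ in derived affine schemes such that $\pi_0A$ is finitely generated over $k$ and each $\pi_nA$ is finite over $\pi_0A$. Its *truncation* is the algebraic group $H=\operatorname{Spec}\pi_0A$, which comes with a homomorphism $H\to G$. We call $G$

- *bounded* if $\pi_nA=0$ for $n\gg0$;
- *finite* if $\pi_*A$ is finite-dimensional;
- *quasi-smooth* if its cotangent complex $\mathbb L_G$ has Tor-amplitude in $[0,1]$;
- *linear* if some homomorphism $G\to GL_n$ restricts to a closed immersion on $H$.

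Every algebraic group is a local complete intersection [SGA3, VII$_B$, 5.5.1], hence quasi-smooth. Every quasi-smooth derived group is bounded.

A *representation* of $G$ is an object $E$ of $\operatorname{QCoh}(BG)=\operatorname{Tot}\operatorname{Mod}(A^{\otimes\bullet})$. We put $E^G=\Gamma(BG,E)$ and $H^i(G,E)=\pi_{-i}E^G$. An *action* of $G$ on a derived affine scheme is defined in the same way, with algebras in place of modules.

**Example 2.1.3.** The group $\Omega^n\mathbb A^1$ has function algebra $\operatorname{Sym}(k[n])$. For $n=1$ it is quasi-smooth. In characteristic zero, $\Omega^3\mathbb A^1$ has function algebra $k\oplus k[3]$, so it is finite but not quasi-smooth.

**2.1.4. Complete local algebras.** We call an algebra $R$ *complete local* if $\pi_0R$ is a complete noetherian local ring with residue field $k$ and each $\pi_nR$ is finite over it. Let $\mathfrak m\subset\pi_0R$ be the maximal ideal. The $R$-module $k$ is almost perfect.

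"Complete" for a module means derived $\mathfrak m$-complete. We use Nakayama's lemma in the following form: a connective complete module $C$ with $C\otimes_Rk=0$ is zero.

### 2.2 The homotopy supergroup

**2.2.1. Cohomology.** Let $\mathcal H=\pi_*\mathcal O(G)$. By the Künneth formula this is a graded commutative Hopf algebra. Its degree zero part $\mathcal O(H)$ is both a Hopf subalgebra and a Hopf quotient.

For a graded comodule $E$, let $H^s(\mathcal H,E)_n$ be the part of internal degree $n$ in the cohomology of the cobar complex. We regard $H$-modules as $\mathcal H$-comodules concentrated in degree zero.

Call an $H$-module $N$ *$c$-acyclic* if $H^s(H,N\otimes E)=0$ for all $s>c$ and all $H$-modules $E$.

**Lemma 2.2.2.** *If $N$ is $c$-acyclic, then $H^s(\mathcal H,N)_n=0$ for $s>n+c$.*

*Proof.* Let $W=\mathcal H\,\square_{\mathcal O(H)}\,k$ be the comodule induced from the trivial $H$-module. The theorem on Hopf modules gives $\mathcal H\cong W\otimes\mathcal O(H)$, with $W_0=k$. Induction from $H$ is therefore exact. The tensor identity and Shapiro's lemma give $H^*(\mathcal H,W\otimes E)=H^*(H,E)$ for every graded comodule $E$.

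Fix $n$. We prove, by descending induction on $j$, that
$$H^s(\mathcal H,N\otimes E)_n=0\qquad\text{if $E$ lies in degrees $\ge j$ and } s>n-j+c .$$
For $j>n$ the cobar complex is zero in degree $n$. For $j\le n$, put $\overline W=W/k$ and use the exact sequence
$$H^{s-1}(\mathcal H,N\otimes\overline W\otimes E)_n\longrightarrow H^s(\mathcal H,N\otimes E)_n\longrightarrow H^s(H,N\otimes E)_n .$$
The right term vanishes because $s>c$. The left term vanishes by induction, since $\overline W\otimes E$ lies in degrees $\ge j+1$. Now take $E=k$ and $j=0$. ∎

**2.2.3. Divided powers.** The homotopy ring of an algebra is strictly graded commutative and has natural divided powers on elements of positive even degree (Cartan; see [Ri]). In characteristic $p$, such elements therefore satisfy $u^p=p!\,\gamma_p(u)=0$.

Suppose that $K$ is a derived group with trivial truncation. Then $\pi_*\mathcal O(K)$ is a connected Hopf algebra of finite type with divided powers. By the theorem of André [An] and Sjödin [Sj], its graded dual is an enveloping algebra:
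$$\pi_*\mathcal O(K)\cong U(\mathfrak l)^*,\qquad \mathfrak l=\textstyle\bigoplus_{n\ge1}\mathfrak l_n. \tag{2.1}$$
Here $\mathfrak l$ is a graded Lie superalgebra of finite type. As in [Ga, §2.2], the structure includes a squaring operation on odd elements. The Poincaré–Birkhoff–Witt theorem holds for $U(\mathfrak l)$.

### 2.3 Deformations

For an algebra $B$, let $F(B)$ be either the space of finite projective $B$-modules or the space of flat $B$-algebras. We recall three standard facts; see [TV, §2.2.1], [Lu1], and [Lu2, §§16.2, 19.2, 25.3].

**(D1)** $F(B)\simeq\lim_nF(\tau_{\le n}B)$.

**(D2)** Put $B_0=\pi_0B$. For $n\ge1$ there is a pullback description, natural in $B$,
$$\tau_{\le n}B\simeq\tau_{\le n-1}B\times_{B_0\oplus\pi_nB[n+1]}B_0 ,$$
and $F$ preserves this pullback.

**(D3)** Let $I$ be a discrete $B_0$-module. The fibre of $F(B_0\oplus I[n+1])\to F(B_0)$ over $C$, pointed by the trivial extension, is naturally
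$$\operatorname{Map}_{B_0}(C,\;C\otimes_{B_0} I[n+2])\quad\text{for modules},\qquad \operatorname{Map}_C(\mathbb L_{C/B_0},\;C\otimes_{B_0} I[n+2])\quad\text{for algebras}.$$

## 3 Splittings

In this section $G=\operatorname{Spec}A$ is a derived group with truncation $H$.

### 3.1 Extending actions

**Proposition 3.1.1.**

*(a) Let $V$ be a finite-dimensional $H$-module such that $\operatorname{End}V$ is $1$-acyclic. Then $H\to GL(V)$ extends to a homomorphism $G\to GL(V)$.*

*(b) The action of $H$ on the scheme $Y=H$ by left translation extends to an action of $G$ on $Y$.*

*Proof.* Use the first version of $F$ for (a) and the second for (b). Put
$$\mathbf F_n=\operatorname{Tot}F\big(\tau_{\le n}(A^{\otimes\bullet})\big).$$
The given action of $H$ is a point $x_0$ of $\mathbf F_0$. By (D1), it suffices to lift $x_0$ successively through this tower.

Suppose that $x_{n-1}\in\mathbf F_{n-1}$ lifts $x_0$. Let $P^m$ be the fibre in (D3) for $B=A^{\otimes m}$ and $I=\pi_nB$, taken over the $m$-th component of $x_0$. These fibres form a cosimplicial pointed space $P^\bullet$. By (D2), the point $x_{n-1}$ determines a point of $\operatorname{Tot}P^\bullet$, and a lift $x_n$ is a path from this point to the base point.

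It is thus enough to show that $\operatorname{Tot}P^\bullet$ is connected. The spaces $P^m$ will be simply connected, with at most two non-zero homotopy groups. By their Postnikov towers, it suffices to check that $H^j(\pi_jP^\bullet)=0$ for all $j$.

*(a)* The only homotopy group is
$$\pi_{n+2}P^m=\operatorname{End}V\otimes\pi_n(A^{\otimes m}).$$
As $m$ varies, this is the degree $n$ part of the cobar complex of $\mathcal H$ with coefficients in $\operatorname{End}V$. The relevant group is $H^{n+2}(\mathcal H,\operatorname{End}V)_n$, which vanishes by Lemma 2.2.2.

*(b)* Put $T^i=\operatorname{Ext}^i(\mathbb L_Y,\mathcal O_Y)$. Since $Y$ is an affine local complete intersection, $\mathbb L_Y$ is perfect and $T^i=0$ for $i\ne0,1$. Therefore
$$\pi_{n+2-i}P^m=T^i\otimes\pi_n(A^{\otimes m}),\qquad i=0,1 .$$
The relevant groups are $H^{n+2}(\mathcal H,T^0)_n$ and $H^{n+1}(\mathcal H,T^1)_n$.

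Each $T^i$ is an $\mathcal O(H)$-module equivariant for translation. By the theorem on Hopf modules it is a direct sum of copies of the regular representation, so it is $0$-acyclic. Both groups vanish by Lemma 2.2.2. ∎

### 3.2 Global splittings

**Definition 3.2.1.** A *complement* in $G$ is a homomorphism $K\to G$, from a derived group with trivial truncation, such that multiplication $H\times K\to G$ is an equivalence of derived schemes. A *split derived group* is a derived group with a chosen complement. Morphisms of split derived groups are commutative squares of homomorphisms.

**Theorem 3.2.2.** *Every derived group over a field has a complement.*

*Proof.* Let $G$ act on $Y=H$ as in Proposition 3.1.1(b). Let $K=\Omega_e(Y/G)$ be the stabilizer of $e\in Y$. It is a group object with a homomorphism to $G$.

As a prestack, $K$ is the fibre over $e$ of the orbit map $q:G\to Y$. This is a map of derived affine schemes, almost of finite type, and it is the identity on truncations. Hence $K$ is a derived group with trivial truncation.

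The map $q$ is equivariant for left translation by $H$, and $Y$ is the trivial $H$-torsor. Therefore $H\times q^{-1}(e)\to G$ is an equivalence. ∎

**Remark 3.2.3.** In particular $\pi_*\mathcal O(G)\cong\mathcal O(H)\otimes U(\mathfrak l)^*$ as graded algebras, with $\mathfrak l$ as in (2.1). The theorem does not provide a homomorphism $G\to H$ retracting the inclusion. Such a retraction would make $G$ linear, and §4.3 shows that this can fail.

### 3.3 The local algebra of a complement

Let $K$ be a derived group with trivial truncation, and let $E$ be a representation of $K$. The $s$-th layer in the totalization tower of $E^K$ is $E\otimes\overline{\mathcal O(K)}^{\otimes s}[-s]$, where the bar denotes the augmentation ideal. This ideal is $1$-connective. Consequently:
$$\text{if $E$ is connective, then $E^K$ is connective and $\pi_0E^K\to\pi_0E$ is onto.}\tag{3.1}$$
In particular $R=k^K$ is an algebra, namely the limit of $\mathcal O(K)^{\otimes\bullet}$.

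The tower gives a multiplicative spectral sequence
$$E_2=\operatorname{Ext}_{U(\mathfrak l)}(k,k)\ \Longrightarrow\ \pi_*R. \tag{3.2}$$
A class of cohomological degree $s$ and internal degree $n$ has total degree $n-s$. Each bidegree is finite-dimensional, so the spectral sequence converges completely [BK, IX.5, X.6]. This means that $\pi_*R$ has a complete separated filtration with associated graded $E_\infty$.

**Proposition 3.3.1.**

*(a) The algebra $R$ is complete local.*

*(b) The natural map $k\otimes_Rk\to\mathcal O(K)$ is an equivalence.*

*(c) For every connective representation $E$, the $R$-module $E^K$ is complete, and $E^K\otimes_Rk\to E$ is an equivalence.*

*Proof.* *(a)* The Poincaré–Birkhoff–Witt filtration gives a multiplicative spectral sequence from $\Lambda(\mathfrak l_{\rm even}^*)\otimes\operatorname{Sym}(\mathfrak l_{\rm odd}^*)$ to the $E_2$ term of (3.2). Here $\mathfrak l_n^*$ has total degree $n-1$.

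Differentials in both spectral sequences lower total degree by one, so $\mathfrak l_1^*$ consists of permanent cycles. In each total degree, $E_\infty$ is thus a finite module over $\operatorname{Sym}(\mathfrak l_1^*)$. In total degree zero it is a quotient of that ring.

Lift a basis of $\mathfrak l_1^*$ to elements $x_1,\dots,x_m\in\pi_0R$. By completeness, $k[[x_1,\dots,x_m]]\to\pi_0R$ is onto and each $\pi_nR$ is a finite module over it.

*(b) and (c).* Let $r:BK\to\operatorname{Spec}R$ and $e:\mathrm{pt}\to BK$ be the natural maps, and let $E$ be connective. For an $R$-module $Q$ there is a map
$$E^K\otimes_RQ\longrightarrow(E\otimes r^*Q)^K. \tag{3.3}$$
It is an equivalence when $Q$ is perfect. By (3.1), both sides send $n$-connective $Q$ to $n$-connective objects. Hence (3.3) is an equivalence for almost perfect $Q$, in particular for $Q=k$.

The map in (b) underlies a map of representations $r^*k\to e_*k$. By (3.3) with $E=k$, the induced map on invariants is the identity of $k$. The cofibre is therefore connective with zero invariants. Applying (3.1) to its lowest homotopy group shows that it is zero. This proves (b).

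Now (3.3) gives $E^K\otimes_Rk\simeq(E\otimes e_*k)^K\simeq E$. Finally, $E^K$ is a limit of modules on whose homotopy groups $\mathfrak m$ acts by zero, so it is complete. ∎

**Corollary 3.3.2.** *Let $K$ be a complement in $G$. The following are equivalent:*

*(i) $G$ is quasi-smooth;*

*(ii) $\mathfrak l=\mathfrak l_1$;*

*(iii) $R$ is a discrete power series ring over $k$.*

*Proof.* Assume (i). The complex $\mathbb L_K|_e$ is a $1$-connective summand of $\mathbb L_G|_e$, so it equals $V[1]$ with $V=\pi_1\mathcal O(K)$. The map $\operatorname{Sym}(V[1])\to\mathcal O(K)$ is an equivalence on $\pi_0$ and on cotangent complexes, hence an equivalence. Thus $U(\mathfrak l)^*=\Lambda V$, which gives (ii).

Under (ii), the $E_2$ term of (3.2) is $\operatorname{Sym}(\mathfrak l_1^*)$, concentrated in total degree zero. This gives (iii).

Under (iii), Proposition 3.3.1(b) gives $G\simeq H\times\Omega\mathbb A^m$ as a derived scheme. This is quasi-smooth. ∎

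### 3.4 Positive characteristic

**Theorem 3.4.1.** *Let $G$ be a derived group over a field of characteristic $p>0$. Either $G$ is quasi-smooth, or there is an even integer $d>0$ such that $\pi_{dj}\mathcal O(G)\neq0$ for all $j\ge0$. In particular, every bounded derived group is quasi-smooth.*

*Proof.* Choose a complement $K$. Suppose first that $\mathfrak l_d\ne0$ for some even $d$. Then $U(\mathfrak l)$ is non-zero in every degree $dj$, and the second alternative holds by Remark 3.2.3.

Suppose now that $\mathfrak l$ is purely odd. Its bracket and squaring operation vanish, so $U(\mathfrak l)$ is an exterior algebra. The $E_2$ term of (3.2) is the polynomial ring $\operatorname{Sym}(\mathfrak l^*)$. It lies in even total degrees, so the spectral sequence degenerates.

A non-zero element of $\mathfrak l_n^*$ with $n\ge3$ would lift to a class $u\in\pi_{n-1}R$ with $u^p\neq0$. This contradicts §2.2.3. Hence $\mathfrak l=\mathfrak l_1$, and Corollary 3.3.2 applies. ∎

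The conclusion fails in characteristic zero, by Example 2.1.3.

## 4 Derived groups and Harish-Chandra pairs

A super Harish-Chandra pair records the even subgroup together with infinitesimal data transverse to it. We now introduce the corresponding data for derived groups.

### 4.1 Derived Harish-Chandra pairs

Write $H^\bullet$ for the nerve of $H$. A cosimplicial algebra $R^\bullet$ has $j+1$ *vertex maps* $R^0\to R^j$.

**Definition 4.1.1.** A *derived Harish-Chandra pair* $(H,R^\bullet)$ consists of an affine algebraic group $H$ and a map of cosimplicial algebras $R^\bullet\to\mathcal O(H^\bullet)$, subject to two conditions.

(a) The algebra $R=R^0$ is complete local.

(b) For every vertex map $R\to R^j$, the module $R^j$ is complete and $R^j\otimes_Rk\to\mathcal O(H^j)$ is an equivalence.

Morphisms are commutative squares, taken in the geometric direction. The pair is *regular* if $R$ is a discrete power series ring.

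In a regular pair, Nakayama's lemma gives $R^j\cong\mathcal O(H^j)[[x_1,\dots,x_m]]$ as a module. Each $R^j$ is thus discrete, and regular pairs form an ordinary category. They are the flat formal groupoids on a formal disc that fix the origin and have isotropy group $H$ there.

**4.1.2. The functor $\Phi$.** Let $(G,K)$ be split. Let $\mathcal Z_\bullet$ be the Čech nerve of $BK\to BG$, and put
$$R^j=\Gamma(\mathcal Z_j,\mathcal O).$$
The splitting says that $BH\times_{BG}BK\simeq\mathrm{pt}$. Hence $BH\times_{BG}\mathcal Z_\bullet\simeq H^\bullet$, which gives a map $R^\bullet\to\mathcal O(H^\bullet)$.

The same identity shows that, for every vertex $\mathcal Z_j\to BK$, the fibre over the base point is the map $H^j\to\mathcal Z_j$. Thus $R^j=\mathcal O(H^j)^K$. Proposition 3.3.1 now shows that
$$\Phi(G,K)=(H,R^\bullet)$$
is a derived Harish-Chandra pair.

### 4.2 The converse functor

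**4.2.1. The functor $\Psi$.** Let $(H,R^\bullet)$ be a pair. By (b), the ideal of $\pi_0R^j$ generated by $\mathfrak m$ is the kernel of $\pi_0R^j\to\mathcal O(H^j)$. It is therefore independent of the vertex. Let $Z_j\subset\operatorname{Spec}R^j$ be the subfunctor of $B$-points for which this ideal has nilpotent image in $\pi_0B$.

We claim that $Z_\bullet$ is a groupoid object. Write $[j]=S\cup S'$, with $S\cap S'$ a single vertex. The map
$$R^S\otimes_RR^{S'}\longrightarrow R^j$$
becomes an equivalence after $\otimes_Rk$, since $H^\bullet$ is a groupoid. Its cofibre is connective. By Nakayama's lemma for nilpotent ideals, it becomes an equivalence after $\otimes_RB$ for every $B$-point of $Z_0$. This is the groupoid condition.

Put
$$\mathcal X=|Z_\bullet|,\qquad G=\Omega\mathcal X,\qquad K=\Omega Z_0=\operatorname{Spec}(k\otimes_Rk).$$
The map $H^\bullet\to Z_\bullet$ gives a homomorphism $H\to G$. The group $G$ acts on
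$$Y=Z_0\times_{\mathcal X}\mathrm{pt}\simeq Z_1\times_{Z_0}\mathrm{pt}\simeq H ,$$
extending translation by $H$, and $K$ is the stabilizer of the base point.

Moreover $G=\mathrm{pt}\times_{Z_0}Y=\operatorname{Spec}(k\otimes_R\mathcal O(H))$, where $R\to\mathcal O(H)$ factors through $k$. Thus $G$ is a derived group with truncation $H$. The last paragraph of the proof of Theorem 3.2.2 shows that $K$ is a complement. We set
$$\Psi(H,R^\bullet)=(G,K).$$

**Theorem 4.2.2.** *The functors $\Phi$ and $\Psi$ are mutually inverse equivalences between split derived groups and derived Harish-Chandra pairs. Quasi-smooth groups correspond to regular pairs.*

*Consequently, every derived group arises from a pair. In characteristic $p$, every bounded derived group arises from a regular pair.*

*Proof.* Start with $(G,K)$, and let $(H,R^\bullet)=\Phi(G,K)$. The natural map $\mathcal Z_j\to\operatorname{Spec}R^j$ lands in $Z_j$, because $\mathfrak m$ vanishes in $\pi_0B$ at every $B$-point of $BK$.

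We have $|\mathcal Z_\bullet|=BG$. Taking loops therefore gives a natural morphism $(G,K)\to\Psi\Phi(G,K)$. It is the identity on $H$, and it is an equivalence on complements by Proposition 3.3.1(b). Both groups are split, so it is an equivalence.

Conversely, start with $(H,R^\bullet)$. Put $(G,K)=\Psi(H,R^\bullet)$ and $(H,S^\bullet)=\Phi(G,K)$. The compatible maps $BK\to Z_0$ and $BG\to\mathcal X$ give $\mathcal Z_\bullet\to Z_\bullet$, hence a natural map $R^\bullet\to S^\bullet$ over $\mathcal O(H^\bullet)$.

Write $S=S^0$. The composite
$$k\otimes_Rk\longrightarrow k\otimes_Sk\longrightarrow\mathcal O(K)$$
is the identity, and its second arrow is an equivalence. Hence the map of almost perfect $S$-modules $k\otimes_RS\to k$ becomes an equivalence after $\otimes_Sk$. By Nakayama's lemma it is an equivalence.

A second application of Nakayama's lemma gives $R\simeq S$. The modules $R^j$ and $S^j$ are complete and both reduce to $\mathcal O(H^j)$, so $R^j\simeq S^j$.

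The remaining assertions follow from Corollary 3.3.2 and Theorems 3.2.2 and 3.4.1. ∎

### 4.3 Examples, applications, generalizations

**4.3.1. Representations.** Let $(G,K)$ correspond to $(H,R^\bullet)$, and let $G\to GL(E)$ be a homomorphism, with $E$ a finite-dimensional vector space. Put $\widetilde E^j=\Gamma(\mathcal Z_j,E)$.

By Proposition 3.3.1(c), this module is complete and reduces to $E\otimes\mathcal O(H^j)$. Nakayama's lemma shows that $\widetilde E^0$ is finite free over $R$, and that $\widetilde E^0\otimes_RR^j\simeq\widetilde E^j$ for each vertex. Thus $\widetilde E$ is a representation of the formal groupoid that lifts $E|_H$. Since $BG=|\mathcal Z_\bullet|$, we have
$$E^G\simeq\operatorname{Tot}\widetilde E^\bullet. \tag{4.1}$$

**4.3.2. Linearity.** To construct non-linear groups we use two standard facts.

First, let $\mathcal Y$ be an Artin stack, let $M$ be a connective quasi-coherent complex, and let $\kappa:\mathbb L_{\mathcal Y}\to M[1]$ be a map. There is a derived Artin stack $\mathcal X$ which is a square-zero extension of $\mathcal Y$ by $M$ with class $\kappa$ (see [Lu1] and [Pr2, §8]). If a map $\rho:\mathcal Y\to\mathcal T$ to an Artin stack extends to $\mathcal X$, then the composite $\rho^*\mathbb L_{\mathcal T}\to\mathbb L_{\mathcal Y}\to M[1]$ is null.

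Second, modules satisfy descent along square-zero extensions, along faithfully flat maps of finite presentation, and along their composites [Mat, §3.3; Lu2, §D.3]. Finite projectivity can be checked after such a base change.

**Theorem 4.3.3.** *Let $H$ be an affine algebraic group over a field of characteristic $p>0$. Every derived group with truncation $H$ is linear if and only if $H_{\bar k}$ contains no subgroup isomorphic to $\mathbb G_a$.*

*Proof.* In this proof, classifying stacks of classical groups are the usual algebraic stacks.

Suppose that $H_{\bar k}$ contains no $\mathbb G_a$. Then $(H_{\bar k})^0_{\rm red}$ is a torus. It descends to a torus $T\subset H_{k'}$ over a finite extension $k'$, and $g:BT\to BH$ is finite, flat and surjective.

Take a faithful finite-dimensional $H$-module $V_0$. Then $V=g_*g^*V_0$ is finite-dimensional and contains $V_0$, so it is faithful. The projection formula and the linear reductivity of $T$ show that $\operatorname{End}V=V^*\otimes V$ is $0$-acyclic. Proposition 3.1.1(a) gives linearity.

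Suppose instead that $\mathbb G_a\subset H_{k'}$ for a finite extension $k'$. We construct a non-linear group in three steps.

*Step 1: classes on $\mathbb G_a$.* Let $u_r$ be the divided power derivative of order $p^r$. It generates a subalgebra $D_r=k'[u_r]/(u_r^p)$ of the distribution algebra. By [CPSK, Theorem 4.1], there is a class $\xi_r\in H^2(\mathbb G_a,k')$ whose restriction to $\operatorname{Ext}^2_{D_r}(k',k')$ is not nilpotent. Put $c_r=\xi_r^{\,r}\in H^{2r}(\mathbb G_a,k')$.

Let $V$ be a faithful finite-dimensional $H$-module. A generator of $\operatorname{Lie}\mathbb G_a$ acts by a non-zero invariant element $\nu\in\operatorname{End}V_{k'}$. For large $r$, the operator $u_r$ acts by zero on $\operatorname{End}V_{k'}$. Restriction to $D_r$ then shows that
$$c_r\cdot\nu\ne0\quad\text{in }H^{2r}(\mathbb G_a,\operatorname{End}V_{k'})\qquad\text{for } r\gg0. \tag{4.2}$$

*Step 2: a thickening of $BH$.* Let $f:B\mathbb G_{a,k'}\to BH$ be the natural map. The composite
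$$f^*\mathbb L_{BH}\longrightarrow\mathbb L_{B\mathbb G_a/k'}=\mathcal O[-1]\xrightarrow{\ c_r\ }\mathcal O[2r-1]$$
is adjoint to a map $\mathbb L_{BH}\to f_*\mathcal O[2r-1]$.

The derived direct image $f_*\mathcal O$ is represented by a complex of $H$-modules in cohomological degrees $[0,d]$, where $d=\dim H$. This complex is the filtered union of its finite-dimensional subcomplexes. The complex $\mathbb L_{BH}$ is perfect, and rational cohomology commutes with filtered colimits. So our map lifts to
$$\kappa_r:\mathbb L_{BH}\longrightarrow N_r[2r-1]$$
for one such subcomplex $N_r$.

Put $M=\bigoplus_{2r>d+2}N_r[2r-2]$. This complex is $1$-connective and has finite-dimensional homotopy groups. The connectivity of the summands tends to infinity, so $M$ is also their product. The maps $\kappa_r$ therefore assemble to $\kappa:\mathbb L_{BH}\to M[1]$.

Let $\mathcal X$ be the corresponding square-zero extension. It is almost of finite type, with truncation $BH$. Hence $G=\Omega\mathcal X$ is a derived group with truncation $H$.

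*Step 3: non-linearity.* Suppose that $G\to GL(V)$ is faithful on $H$. This homomorphism is a vector bundle on the Čech nerve of $\mathrm{pt}\to BH\to\mathcal X$. By §4.3.2 it descends to $\mathcal X$, so $BH\to BGL(V)$ extends to $\mathcal X$.

Consequently each composite
$$(\operatorname{End}V)^*[-1]\longrightarrow\mathbb L_{BH}\xrightarrow{\ \kappa_r\ }N_r[2r-1]\longrightarrow f_*\mathcal O[2r-1]$$
is null. Its adjoint is $c_r\cdot\nu$, which contradicts (4.2). ∎

**Example 4.3.4.** In characteristic zero there is a quasi-smooth non-linear group. Deform $H=\mathbb G_m\times\mathbb G_a^2$ over $\operatorname{Spf}k[[t]]$ by the law
$$(z,x,y)\,(z',x',y')=\big(zz'e^{txy'},\;x+x',\;y+y'\big).$$
This defines a regular pair with $R^j=\mathcal O(H^j)[[t]]$. Let $G$ be the corresponding derived group.

By §4.3.1, a representation $G\to GL(E)$ gives a representation of the deformed group on a finite free $k[t]/(t^2)$-module. The weight-$n$ summand for the central $\mathbb G_m$ is a free subrepresentation, say of rank $d$.

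The commutator of $(1,1,0)$ and $(1,0,1)$ is $1+t\in\mathbb G_m$. Taking determinants gives $(1+t)^{nd}=1$, so $nd=0$. Thus $\mathbb G_m$ acts trivially on $E$, and $G$ is not linear.

I recall the first-order version of this family from informal discussions of Conrad's question on smooth affine groups over the dual numbers. Only its application to derived groups is claimed here.

**Corollary 4.3.5.** *Over every field there is a derived group that is not represented by a simplicial commutative Hopf algebra. In characteristic zero, it is not represented by a connective commutative differential graded Hopf algebra either.*

*Proof.* Suppose that $A_\bullet$ is such a model of $G$. Then $A_0\to A_\bullet$ is a Hopf map, and $A_0\to\mathcal O(H)$ is onto. Some finitely generated Hopf subalgebra of $A_0$ already surjects onto $\mathcal O(H)$. Its spectrum is a linear algebraic group, so $G$ is linear. Now apply Theorem 4.3.3 or Example 4.3.4. ∎

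For the next application we use the following theorem of Lau [La, §6], which rests on van der Kallen's work (see [vdK]). Consider a finite locally free groupoid of affine schemes of finite type over a noetherian ring $S$. Its cohomology ring is a finitely generated $S$-algebra, and the cohomology of every coherent equivariant module is finite over that ring.

**Theorem 4.3.6.** *Let $G$ be a finite derived group over a field of characteristic $p>0$. Then $H^*(G,k)$ is a noetherian ring. For every homomorphism $G\to GL(E)$, the module $H^*(G,E)$ is finitely generated over it.*

*Proof.* By Theorem 4.2.2, $G$ comes from a regular pair $(H,R^\bullet)$, with $R=k[[x_1,\dots,x_m]]$ and $H$ finite. Each $R^j$ is finite free over $R$. By Nakayama's lemma, $\operatorname{Spec}R^\bullet$ is the nerve of a finite locally free groupoid. Let $s,t:R\to R^1$ be its structure maps. By (4.1), $H^*(G,E)$ is the cohomology of this groupoid with coefficients in $\widetilde E$.

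It remains to find a suitable base ring $S$. The characteristic polynomial of $t(x_i)$ over $s(R)$ has invariant coefficients and has $x_i$ as a root [SGA3, V, §4]. Its non-leading coefficients lie in $\mathfrak m$, because $t(x_i)\in s(\mathfrak m)R^1$.

Let $S$ be a power series ring over $k$ with one variable for each of these coefficients, and map the variables to them. The two resulting maps $S\to R^1$ agree by continuity. A power of each $x_i$ lies in $\mathfrak m_SR$, so $R$ is finite over $S$. Lau's theorem now applies. ∎

The ring $H^*(G,k)$ need not be finitely generated over $k$. For $G=\Omega\mathbb A^1$ it is $k[[x]]$.

**4.3.7. Other base rings.** Let $k$ now be a commutative ring. Theorem 3.2.2 holds with the same proof when $H$ is finitely presented and all $\pi_n\mathcal O(G)$ are flat over $k$, with no finiteness required of $K$. Indeed, the field was used only for flatness, for the Künneth formula, and for the fact that $H$ is a relative complete intersection. All three persist under these assumptions.

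Theorem 3.4.1 has a consequence that needs no flatness. *Over a finitely generated ring $k$, every derived affine group almost of finite presentation whose function algebra has finite Tor-amplitude over $k$ is quasi-smooth.* To see this, note that $\mathbb L_G$ is pulled back from the almost perfect $k$-module $e^*\mathbb L_G$. Its Tor-amplitude can be checked at maximal ideals. The residue fields there have positive characteristic, and the fibres of $G$ are bounded.

We have not determined which algebraic groups in characteristic zero admit a non-linear derived enhancement. Proposition 3.1.1(a) excludes those whose unipotent radical has dimension at most one, since they have cohomological dimension at most one. Example 4.3.4 shows that non-linearity occurs in dimension two.
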